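# Nullity four with the strong Arnold property, and the nullity pairs (3,3), (4,3) and (3,4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the rooted graphs that allow the nullity pairs (3,3), (4,3) and (3,4) with the strong nullity interlacing property. We also characterize the graphs with $\xi(G)\le 3$, with no connectivity assumption. Minor monotonicity extends to star–mesh moves, and with these moves seven multigraphs on at most six vertices suffice in the rooted problem. Five suffice in the unrooted problem.

## 1. Introduction

For a simple graph $G$, let $\mathcal S(G)$ be the set of real symmetric matrices whose off-diagonal entries are nonzero exactly on the edges of $G$. Write $A[W]$ for the principal submatrix on $W$, and $A(r)$ for $A$ with row and column $r$ deleted.

A rooted graph $(G,r)$ *allows $(k,\ell)$ with the SNIP* (strong nullity interlacing property) if some $A\in\mathcal S(G)$ satisfies the following two conditions.

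- $\operatorname{null}A=k$ and $\operatorname{null}A(r)=\ell$.
- The only symmetric $X$ with $A\circ X=I\circ X=0$ and with $AX$ zero outside row $r$ is $X=0$.

Requiring $AX=0$ in the second condition gives the *strong Arnold property* (SAP). The largest nullity of a matrix in $\mathcal S(G)$ with the SAP is $\xi(G)$ [4].

**Previous results.** Abiad, Curtis, Flagg, Hall, Lin and Shader [1] proved that allowing a pair with the SNIP is monotone under rooted minors. They characterized the rooted graphs that allow it when $k\le1$ or $\ell\le1$.

Abiad, Flagg, Hall, Lin and Shader [2] extended this in 2026 to (2,2), (3,2) and (2,3). In their notation, they characterized $\xi\xi(G,r)\ge s$ for $s\le5$. They also reduced the pair $(k,k+1)$ to the pair $(k,k)$. Their lists come from Hogben and van der Holst's characterization of $\xi\le2$ [6].

At the next level, van der Holst [7] settled the unrooted problem for 3-connected graphs. I know of no earlier characterization of $\xi\le3$ for general graphs, or of the cases $s=6,7$. This paper gives all three.

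**Reductions.** From now on graphs are loopless but may have parallel edges. An edge is *single* if no other edge is parallel to it. A rooted graph *reduces* to every rooted graph obtainable from it by the following moves.

1. Delete an edge, or an isolated vertex other than the root.
2. Contract an edge, discarding loops but keeping parallel edges. If one end was the root, the new vertex is the root.
3. (*Star–mesh.*) Let $v$ be a non-root vertex all of whose edges are single. Let $F$ be a connected simple graph on $N(v)$ with exactly one cycle, this cycle being odd. Suppose that any two neighbours of $v$ that are not adjacent in $F$ are joined by parallel edges. Delete $v$ and add the edges of $F$.

Every move decreases $|V|+|E|$. We need move 3 only when $F$ is a triangle (the usual $Y\Delta$ move), a triangle with a pendant edge, or a 5-cycle.

Let $\mathcal F$ consist of the following seven graphs:

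- $K_5$, $K_{3,3}$ and $K_{2,2,2}$;
- $K_4^2$, which is $K_4$ with every edge doubled;
- $J$, which is $K_{2,4}$ with double edges $w_1w_2$ and $w_2w_3$ added in its class $\{w_1,\dots,w_4\}$;
- $F_5$, which is $K_4$ plus a vertex joined by double edges to three of its vertices;
- $F_6$, which is $K_{2,3}$ plus a vertex joined by double edges to one vertex of degree 3 and two of degree 2.

**Theorem 1.** *Let $(G,r)$ be a simple rooted graph.*

*(a) It allows (3,3), or equivalently (4,3), with the SNIP if and only if it reduces to a member of $\mathcal F$, rooted at any vertex.*

*(b) It allows (3,4) with the SNIP if and only if $(G-r,s)$ reduces to a member of $\mathcal F$ for some neighbour $s$ of $r$.*

*(c) $\xi(G)\le3$ if and only if $G$, with no vertex protected as a root, reduces to none of $K_5$, $K_{3,3}$, $K_{2,2,2}$, $K_4^2$, $J$.*

The criterion is finite and purely combinatorial. We do not enumerate the minimal graphs for the ordinary minor order.

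We use the description of the SAP by quadrics from [8]. Schur complements and $Y\Delta$ moves were used for such parameters in [3, 4, 6]. The one substantial graph-theoretic input is the following theorem. The *pyramid* is the graph obtained from the cube by one $Y\Delta$ move.

**Theorem 2** ([7]; see also [5]). *A 3-connected planar simple graph with no $K_{2,2,2}$, cube or pyramid minor has path-width at most 3.*

## 2. Witnesses

For a graph with parallel edges, $\mathcal S(G)$ consists of the symmetric matrices that are zero on pairs of distinct nonadjacent vertices and nonzero on single edges. All other entries are unrestricted. A *position* is a pair $vw$ of equal or adjacent vertices. The SAP says that no nonzero symmetric $X$ with $AX=0$ vanishes at every position.

Put $K=\ker A$, and let $u_v\in K^*$ be evaluation at $v$. We write $\langle u_S\rangle$ for the span of the $u_v$ with $v\in S$. The *equation at $v$* is
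$$\sum_w A_{vw}u_w=0.$$
The *product* of a position $vw$ is $u_vu_w\in\operatorname{Sym}^2K^*$. Symmetric matrices $X$ with $AX=0$ are the symmetric bilinear forms on $K^*$. Hence **the SAP holds exactly when the products span $\operatorname{Sym}^2K^*$.** The products within a clique $C$ span $\operatorname{Sym}^2\langle u_C\rangle$.

A vertex $v$ is *zero* if $u_v=0$. Two vertices are *parallel* if their vectors are nonzero and proportional. A *$k$-witness* for $(G,r)$ is a matrix in $\mathcal S(G)$ of nullity $k$ that has the SAP and has $u_r\ne0$.

We use four standard tools.

**Perturbation.** Let $A$ have nullity $k$ and the SAP. Fix a largest nonsingular principal submatrix. For $A'$ near $A$, let $\Phi(A')$ be the corresponding $k\times k$ Schur complement, which has the same nullity as $A'$. The derivative of $\Phi$ at $A$ is restriction of forms to $K$, so the SAP says that $\Phi$ is a submersion on $\mathcal S(G)$ at $A$.

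Thus all smaller nullities occur near $A$, still with the SAP. Also, the matrices of nullity $k$ near $A$ in $\mathcal S(G)$ form a manifold. Its tangent space at $A$ is the space of linear relations among the products.

**Elimination.** If $A[D]$ is nonsingular, *eliminating $D$* means taking the Schur complement of $A[D]$. This preserves the nullity and the vectors outside $D$.

**Rank-one changes.** Suppose $\sum n_vu_v=0$. Then $n=Ay$ for some $y$; put $\sigma=n^\top y$. The kernel of $A+tnn^\top$ is $K$ unless $1+t\sigma=0$. If $\sigma\ne0$, the restriction of the form $A$ to $n^\perp$ also has kernel $K$. Both facts hold because $Ax\in\langle n\rangle$ forces $x\in K+\langle y\rangle$.

**Shifts.** Suppose $y^\top Ay=0$ and $y_t=0$. The *shift by $y$ at $t$* replaces $A$ by the congruent matrix
$$A+\lambda\big(e_t(Ay)^\top+(Ay)e_t^\top\big).$$
It replaces each $u_w$ by $u_w-\lambda y_wu_t$.

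## 3. Monotonicity

**Proposition 3.** *If a reduction of $(G,r)$ has a $k$-witness, then so does $(G,r)$.*

*Proof.* Let $A$ be a witness for the result of one move.

To restore an isolated vertex, give it diagonal entry 1. Restoring an edge between adjacent vertices requires no change. For any other edge, insert a small nonzero entry and restore $\Phi=0$ by the implicit function theorem. The SAP and $u_r\ne0$ persist.

Suppose $e=vw$ was contracted. By the deletion case we may assume $e$ is single. Split the entries of $A$ into nonzero weights on the individual edges. This gives $A_0\in\mathcal S(G-e)$ whose restriction to $x_v=x_w$ is $A$. Lift small changes $B$ of $A$ linearly to changes $\tilde B$ of $A_0$, and consider the form
$$A_0+\tilde B+\varepsilon^{-1}(x_v-x_w)^2\in\mathcal S(G).$$
Eliminating the coordinate $x_v-x_w$ gives $A+B+O(\varepsilon)$, which is smooth also at $\varepsilon=0$. The implicit function theorem gives $B(\varepsilon)\to0$ for which the nullity is $k$. The kernels converge to that of $A$, so these matrices are witnesses for small $\varepsilon\ne0$.

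For a star–mesh move, split the entries in the same way, and let $m_{ij}\ne0$ be the weights on $F$. Since $F$ has only one cycle and it is odd, the equations $-\beta_i\beta_j/\delta=m_{ij}$ for $ij\in F$ have a real solution. The other entries within $N(v)$ are unrestricted. So $A$ arises by eliminating $v$ from a matrix in $\mathcal S(G)$ with entries $\delta$ at $vv$ and $\beta_i$ at $vi$.

Modulo the products of $G-v$, the product $u_vu_i$ is a nonzero multiple of $\sum_{j:\,ij\in F}\beta_i\beta_ju_iu_j$. The unsigned incidence matrix of $F$ is invertible, so all products on $F$ are recovered. ∎

The rest of the paper proves the following statement.

**Theorem 4.** *A rooted graph has a 4-witness if and only if it reduces to a member of $\mathcal F$.*

For the "if" part, it suffices to give each member a matrix of nullity 4 with the SAP and no zero vertex.

| Graph | Matrix |
|---|---|
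| $K_4^2$ | the zero matrix |
| $K_5$ | the all-ones matrix |
| $K_{3,3}$ | its adjacency matrix |
| $K_{2,2,2}$ | the Gram matrix of three orthogonal bases of $\mathbb R^2$ in general position |
| $J$ | the adjacency matrix of $K_{2,4}$ |
| $F_5$ | (the all-ones matrix of order 4) $\oplus\,[0]$ |
| $F_6$ | (the adjacency matrix of $K_{2,3}$) $\oplus\,[0]$ |

For $K_{2,2,2}$, a matrix $X$ vanishing at all positions has at most one nonzero entry per column, so $AX=0$ forces $X=0$. In the other cases the products span. The only identities needed come from squaring $u_3=-u_1-u_2$ and, for $J$, $u_4=-u_1-u_2-u_3$.

*Theorem 4 implies Theorem 1.* We have $u_r\neq0$ exactly when $\operatorname{null}A(r)=\operatorname{null}A-1$. In that case the SNIP is equivalent to the SAP [1, Theorem 3.9(a)]. Moreover, $(k,k)$ is allowed with the SNIP exactly when $(k+1,k)$ is [1, Corollary 3.10]. This gives (a).

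The nullity rises on deleting $r$ exactly when the off-diagonal part of column $r$ is not orthogonal to $\ker A(r)$. In that case the SNIP is equivalent to the SAP for $A(r)$ [1, Theorem 3.9(c)]. Such a column can be chosen exactly when some neighbour of $r$ is nonzero for $A(r)$. This gives (b), as in [2].

For (c), perturbation shows that $\xi(G)\ge4$ exactly when $G$ has a 4-witness for some root. Finally, one $Y\Delta$ move turns $F_5$ into $K_4^2$, and two turn $F_6$ into $K_4^2$. ∎

## 4. A minimal counterexample

From now on "witness" means 4-witness. Suppose $(G,r)$ has a witness but reduces to no member of $\mathcal F$, and choose it with $|V|+|E|$ minimum. Then no proper reduction has a witness.

Choose a *generic* witness $A$. This means that the set of zero entries and all dimensions $\dim\langle u_S\rangle$ are constant among nearby witnesses. By semicontinuity, the generic witnesses are open and dense among all witnesses.

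A position is *essential* if its product occurs in no linear relation among the products. A vertex $w$ is essential if $ww$ is. The description of the tangent space shows that **every position with zero entry is essential**.

Squaring linear relations gives the following facts about an essential vertex $w$.

- **(E1)** $u_w\notin\langle u_C\rangle$ for every clique $C$ not containing $w$. In particular, $w$ is nonzero and is parallel to no other vertex.
- **(E2)** If $C$ is a clique containing $w$, and $u_t=\sum_{s\in C}c_su_s$ with $t\ne w$, then $c_w=0$.

A vertex is *low* if it has at most three neighbours, and *high* otherwise. The root is *exceptional* if it is low and $A_{rr}\ne0$.

**Lemma 5.**

*(a) Every multiple edge is double and has entry zero, so it is essential.*

*(b) Adjacent vertices have independent vectors, unless exactly one of them is zero.*

*(c) Every low vertex, other than an exceptional root, has zero diagonal entry and so is essential.*

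*(d) An exceptional root has three single edges. At most one of its neighbours is zero, and its nonzero neighbours have independent vectors.*

*Proof.* (a) Otherwise one of the parallel edges could be deleted.

(b) For double edges this follows from (a). If it fails for a single edge $vw$, there is a relation $n$ with support exactly $\{v,w\}$, and $u_vu_w$ is a multiple of $u_v^2$. If $\sigma=0$, a rank-one change gives a witness for $G-vw$. If $\sigma\ne0$, restriction to $n^\perp$ gives one for $G/vw$.

(c), (d) Let $v$ be low with $A_{vv}\ne0$, and let $s$ be its number of single edges.

If $s=0$, then $v$ is zero and can be deleted. If $s=1$, the equation at $v$ contradicts (b).

If $s=2$, the single edges go to vertices $a,b$, both nonzero by (b). Eliminate $v$. If $v$ has a third neighbour $c$, the product $u_vu_c$ can be exchanged in a spanning set for $u_au_c$ or $u_bu_c$; say the former. Whether or not $c$ exists, we obtain a witness for $G/va$.

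So $s=3$. If $v\ne r$, elimination gives a witness for the $Y\Delta$ move at $v$. Hence $v=r$; call its neighbours $a,b,c$. If one of them is zero, (b) and the equation at $r$ show that the other two are independent.

Suppose that none is zero but that they satisfy a relation $n$. Scale so that eliminating $r$ adds $\mu(x_a+x_b+x_c)^2$ to $A(r)$. At most one entry of $n$ is zero. Its three entries are distinct, because $r$ is neither zero nor parallel to a neighbour.

If no entry is zero, adding $tnn^\top$ cancels exactly one of the three new off-diagonal terms, for each of three distinct values of $t$. Some such value preserves the kernel. The lost product is in the span of the others, so we have a witness for a contraction of an edge at $r$.

If $n_c=0$ and $\sigma=0$, cancel the term $ab$ in the same way. If $n_c=0$ and $\sigma\ne0$, restriction to $n^\perp$ gives a witness for $G/\{ra,rb\}$. Here the new term joining $c$ to the contracted vertex is nonzero because $n_a\ne n_b$. ∎

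In particular, zero vertices are high, their edges are single, and their neighbours are nonzero.

A set $D$ is *thin* if it supports no nonzero kernel vector. Equivalently, the rows indexed by $D$ are independent. We have:

- **(T)** Of two disjoint sets with no edge between them, at least one is thin.

Indeed, nonzero kernel vectors $x,y$ supported on the two sets would give a matrix $xy^\top+yx^\top$ violating the SAP.

A set $D=\{w\}$ or $\{w,w'\}$ is a *link* with ends $a,b$ if the edges meeting it form one of
$$a-w-b,\qquad a-w=b,\qquad a-w=w'-b.$$
Here $-$ is a single edge and $=$ is a double edge. The first kind is a *series link*.

**Lemma 6.** *$G$ is 2-connected, and every nonempty connected thin set $D$ with $|N(D)|\le2$ is a link.*

*Proof.* Put $S=N(D)$, and let $\Gamma$ be the graph formed by the edges meeting $D$.

Change basis in $\mathbb R^D$ so that $A[D]$ is the direct sum of a nonsingular block and a zero block, and eliminate the former. This replaces $D$ by $m$ new indices with zero principal submatrix. They are joined to $S$ by an $m\times|S|$ matrix $B$, which has rank $m$ because $D$ is thin. Make three adjustments, in order:

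- If $m=2$, arrange $B=I$.
- If $m\ge1$ and $|S|=2$, use a shift to restore the original off-diagonal entry within $S$.
- If a new index has zero vector, give it a nonzero diagonal entry without changing the kernel and eliminate it. This lowers $m$.

The new matrix has nullity 4 and the same vectors outside $D$. The new indices have nonzero vectors, which together with $u_S$ span $U=\langle u_{D\cup S}\rangle$. So we get a witness whenever we reduce $\Gamma$ to a graph that fits this matrix and whose products span $\operatorname{Sym}^2U$, provided the root does not land on a zero vertex.

Suppose $m=0$ and $\dim U\le1$. If $S=\emptyset$, delete $D$. Otherwise contract $D$ into a vertex of $S$, choosing a nonzero one if possible, and delete the edges within $S$ if their entry is zero. This contradicts minimality.

Suppose $S=\{a\}$ and $m=1$. By minimality $D$ is a pendant vertex $w$, and $a$ is zero. Deleting rows and columns $a,w$ preserves the nullity and the other vectors. The vertex $w$ is essential, and $u_w$ is a combination of the vectors of the other neighbours of $a$. So two such neighbours $s,t$ have $u_su_t$ outside the hyperplane spanned by the products of $G-a-w$. Keep only the edges $aw,as,at$ at $a$, apply $Y\Delta$ there, and contract $ws$. The result is $G-a-w$ with an added double edge $st$. It has a witness, a contradiction.

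Thus $|S|\le1$ is impossible, and (T) shows that $G$ is 2-connected. Now let $S=\{a,b\}$.

*Case $m=0$, with $u_a,u_b$ independent.* Then $A[D]$ is nonsingular. If $\Gamma$ is a path of single edges, elimination adds a nonzero number to the entry $ab$, and we contract $\Gamma$ to an edge. Otherwise $\Gamma$ contains a cycle, possibly of length two, and by 2-connectivity it reduces to a double edge $ab$. Both outcomes contradict minimality.

*Case $m=1$, with both entries of $B$ nonzero.* Reduce $\Gamma$ to a series link. By minimality it was one already.

*The remaining cases.* We may assume $B=(1,0)$ or $B=I$, so $a$ is zero. If $B=(1,0)$, then $b$ is nonzero, since otherwise a pendant vertex at $a$ would suffice. Let $\Gamma'$ be $\Gamma$ with the zero vertices of $S$ removed. It is connected and has at least two vertices.

Suppose $\Gamma'$ is a tree. Each leaf in $D$ is low, and it is not an exceptional root by Lemma 5(d). So it is essential and its neighbour in the tree is zero. That neighbour has at least four neighbours, all in $\Gamma'$. Hence the tree has at least four leaves, all nonzero and all but at most one essential. They are pairwise nonparallel and $\dim U\le2$. So the squares of four of them satisfy a relation with all coefficients nonzero, a contradiction.

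So $\Gamma'$ has a cycle. If the cycle passes through $b$, contracting $D$ yields $a-w=b$. Otherwise two disjoint paths from $S$ to the cycle yield $a-w=w'-b$, with all of $D$ contracted into $w,w'$. If $B=(1,0)$, we then contract $w'b$. Each result has a witness, so by minimality $D$ is a link. ∎

## 5. Removing an exceptional root

We define a graph $H$, a clique $R$ in it, and a set $\Delta$ of marked edges. If $r$ is not exceptional, put $H=G$, $R=\{r\}$ and $\Delta=\emptyset$. Otherwise let $a,b,c$ be the neighbours of $r$. There are two cases.

**(I)** *No neighbour of $r$ has exactly two incident edges.* Obtain $H$ by $Y\Delta$ at $r$. Put $R=\{a,b,c\}$, and let $\Delta$ be the new triangle.

**(II)** *The only edges at $a$ are $ar$ and $ad$.* Then $A_{aa}=0$, so $d$ is parallel to $r$. Hence $d\notin\{b,c\}$ and $d$ is high. By (E1) for $a$, neither $b$ nor $c$ is zero, so $u_b,u_c,u_d$ are independent. Obtain $H$ by $Y\Delta$ at $r$ and then at $a$. Put $R=\{b,c,d\}$, and let $\Delta$ consist of the four new edges $bd,cd,bc,bc$.

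Eliminating the removed vertices gives $A^*\in\mathcal S(H)$, of nullity 4 and with the SAP. Each elimination is a submersion, because $(\alpha,\beta,\gamma)\mapsto(\alpha\beta,\beta\gamma,\gamma\alpha)$ is one when $\alpha\beta\gamma\ne0$. We may therefore assume that $A^*$ is also generic.

**Lemma 7.** *Let $H'$ be a proper reduction of $H$ in which no vertices of $R$ are removed or identified. Suppose that no edge of $\Delta$ is deleted, contracted or used in a star–mesh move, except that edges at a zero vertex may be deleted. Then no matrix in $\mathcal S(H')$ of nullity 4 with the SAP satisfies the following condition:*

$(*)$ *The formerly nonzero vertices of $R$ have independent vectors, and no relation among the vectors of $R$ has all coefficients nonzero.*

*Proof.* If $R=\{r\}$, this is minimality. Otherwise, if $\Delta$ is intact, undo the $Y\Delta$ moves as in Proposition 3. By $(*)$ the root is nonzero, so a proper reduction of $G$ has a witness. If $ab\in\Delta$ is deleted and $a$ is zero, then $(H',c)$ is a reduction of $G/rc$ and has a witness. ∎

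Condition $(*)$ holds whenever no new relation appears on $R$. In particular, it survives every shift by a vector $y$ supported on essential vertices. Indeed, a relation after the shift reads
$$\sum_{s\in R}c_su_s=\lambda\Big(\sum_{s\in R}c_sy_s\Big)u_t,$$
and (E2) forces the coefficient on the right to vanish.

**Lemma 8.** *Lemma 5(a), Lemma 5(b) and Lemma 6 hold for $(H,A^*)$. Every low vertex of $H$ has zero diagonal entry. The graph $H$ is planar and has no $K_{2,2,2}$, cube or pyramid minor.*

*Proof.* For Lemma 5(a), delete a superfluous unmarked edge and use Lemma 7. In case (II) this leaves no unmarked edge $bc$, and then $A^*_{bc}=0$ because $A_{aa}=0$. Lemma 5(b) is inherited for unmarked edges and holds on $R$ by construction.

Let $D$ be connected and thin in $H$, with at most two neighbours. If $H\ne G$ and $D$ meets $R$, add the removed vertices to $D$. This gives such a set in $G$ that contains $r$, contrary to Lemma 6. Otherwise $D$ is a link of $G$, and hence of $H$. By (T), $H$ is 2-connected.

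For low vertices, we need only consider $v\in R$ when $|R|=3$. If $v$ is zero, it has no double edge in $H$, so in $G$ it is not adjacent to $R-v$. It therefore has at least five neighbours in $H$.

Suppose $v$ is nonzero and low, with $A^*_{vv}\ne0$. The equation at $v$ gives a single edge $vt$ with $u_t\notin\langle u_{R-v}\rangle$. At least one edge from $v$ to $R-v$ is double. Otherwise $v$ would have only two edges in $G$, which is excluded in (I), and is excluded in (II) because $d$ is high. So eliminating $v$ gives a matrix for $H/vt$ that contradicts Lemma 7.

For the last claim, label the pyramid as follows. It has a triangle $t_1t_2t_3$, a vertex $o$, and vertices $p_i$ adjacent to $o$ and to the two $t_j$ with $j\ne i$. The following rooted graphs reduce to members of $\mathcal F$.

- The cube with any root: apply $Y\Delta$ at two antipodal non-root vertices to get $K_{2,2,2}$.
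- The pyramid with any root: apply $Y\Delta$ at $o$ to get $K_{2,2,2}$, or at $p_1,p_2,p_3$ to get $K_4^2$.
- The pyramid with the triangle $p_1t_2t_3$ replaced by a star centred at the root: apply $Y\Delta$ at $p_2,p_3$ to get $F_6$.

As $G$ is connected, it therefore has no $K_5$, $K_{3,3}$, $K_{2,2,2}$, cube or pyramid minor. So $G$ and $H$ are planar.

If $H\ne G$, then up to parallel edges $H$ comes from $G$ or $G/ad$ by $Y\Delta$ at $r$. Take a minimal model in $H$ of $K_{2,2,2}$, the cube or the pyramid. If it uses at most two edges of the new triangle, $G$ has the same minor. Otherwise these edges form a triangle of the minor. Replacing it by a star centred at $r$ gives a rooted minor of $G$ from the list above. Both outcomes are impossible. ∎

From now on we work in $H$ and write $A$ for $A^*$.

## 6. Local rules

A vertex is *free* if it is nonzero and all its single edges go to zero vertices. Its equation shows that its diagonal entry is zero, so it is essential.

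**Lemma 9.**

**(R1)** *Free vertices are low. If $R$ contains a zero vertex, it contains no free vertex.*

**(R2)** *If $w$ is free and $t\ne w$ is adjacent to all zero neighbours of $w$, then $w$ has a double edge to a vertex other than $t$.*

**(R3)** *Suppose $A[W]=0$ and $Ay=e_z$ for some $y$ supported in $W$. Let $t\notin W$ be nonzero. Let $L$ be spanned by $u_t$ and the vectors of all neighbours of $t$ and of vertices parallel to $t$. If $L$ contains the vectors of $W\cup N(W)$, then $t$ is not adjacent to $z$.*

**(R4)** *Suppose $A_{ww}=0$, and the single edges at $w$ go to two parallel vertices $a,b$ and possibly to $t$. Suppose $t\ne w$ is adjacent to $a$ and $b$. Then $t$ is nonzero. If also $N(w)=\{a,b,t\}$ and $wt$ is double, then $A_{ta}u_a+A_{tb}u_b=0$.*

**(R5)** *If a zero vertex has exactly four neighbours, no free one among them has double edges to two of the others.*

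*Proof.* Each construction below contradicts Lemma 7.

(R1) Let $w$ be free with $g$ double edges. These are essential, so $g\le3$. The space $K_0=\{x\in K:x_w=0\}$ is the kernel of $A(w)$, and it vanishes on zero vertices. So for $\beta$ supported on the zero neighbours of $w$, we can solve $A(w)y=\beta$ with $y$ linear in $\beta$.

Replace the off-diagonal part of row and column $w$ by $\beta$, and replace $A_{ww}$ by $\beta^\top y$. The kernel becomes $K_0\oplus\langle e_w-y\rangle$. In these coordinates $u_w=\varepsilon$ and $u_v=\bar u_v-y_v\varepsilon$, where $\bar u_v\in K_0^*$ does not depend on $\beta$.

Choose ten positions whose products form a basis for the original $\beta$. They include $ww$ and the $g$ double edges, and they include no single edge at $w$. Their determinant is a nonzero polynomial in $\beta$, homogeneous of degree $3-g$. To see this, remove the row $ww$ and the column $\varepsilon^2$. The $g$ rows of the double edges are constant and are supported in the three columns $\varepsilon K_0^*$. The other rows are linear in $\beta$ in those columns and constant elsewhere.

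If $w$ is high, $\beta$ has more than $3-g$ coordinates. So the determinant is nonzero at some $\beta$ with a zero coordinate, and we can delete an edge. Condition $(*)$ holds because the vectors are unchanged modulo $u_w$, and $u_w\notin\langle u_{R-w}\rangle$.

Now suppose $R$ contains a zero vertex $a$ and a free vertex $b$. We are in case (I). The diagonal entry of $b$ became zero when $r$ was eliminated, so it was nonzero before. Hence $b$ is high in $G$. In $H$ it loses the neighbour $r$ and gains $a$, so it is still high, a contradiction.

(R2) Suppose not, and shift by $e_w$ at $t$. This changes only entries between $t$ and the zero neighbours of $w$. If $wt$ is double, the span of the products is unchanged, and we choose $\lambda$ to cancel one of those entries.

Otherwise $w$ has at least two zero neighbours, and only the product $u_w^2$ changes. Modulo $u_t^2$ it changes linearly in $\lambda$, so the SAP fails for at most one $\lambda$. First change $\beta$ slightly as in (R1), which is harmless by genericity, so that two different values of $\lambda$ cancel an entry. One of these values preserves the SAP.

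(R3) The vertex $z$ is zero. Shift by $y$ at $t$ to cancel $A_{tz}$. The products at $t$ and at the vertices parallel to $t$ span $u_tL$, both before and after the shift. Every other product changes by an element of $u_tL$.

(R4) Shift by $e_w$ at $t$. The only off-diagonal entries that change are $A_{ta}$ and $A_{tb}$. If $t$ is zero, no vector changes and we cancel one of these entries.

For the second claim, suppose $(A_{ta},A_{tb})$ is not proportional to $(A_{wa},A_{wb})$. The products of $ta$ and $tb$ are proportional, so both edges are single. At most one is marked, since $a$ and $b$ are not adjacent. Cancel an unmarked one. The other survives, and the span of the products is unchanged. So the two pairs are proportional, and the equation at $w$ gives the claim.

(R5) Let $z$ be zero with neighbours $v_1,\dots,v_4$, and let $v_2$ be free with double edges to $v_1$ and $v_3$. Then $z\notin R$, since a zero vertex of $R$ has at least five neighbours.

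The vertices $v_1,v_3$ are not adjacent. Otherwise, solving the equation at $z$ for $u_{v_4}$ and squaring would show that $v_1v_2$ is not essential. By (R1), $N(v_2)=\{z,v_1,v_3\}$, so no edge at $v_2$ is marked. Thus a star–mesh move applies at $z$. As $z$ is not essential, $A_{zz}\ne0$. Eliminating $z$ gives a matrix with the SAP for the new graph, in which $N(z)$ is a clique. ∎

**Lemma 10.** *Every 2-cut of $H$ leaves exactly two components, one of them a link. The underlying simple graph of $H$ is a subdivision of a 3-connected simple graph, and the interior of each subdivided edge is a link.*

*Proof.* The ends of a link are not adjacent. For $a-w=b$ this follows from (R2), and for the other kinds from Lemma 5(b).

Two links with the same ends cannot have a thin union. Indeed, independence of their rows would force both to be series links with zero ends, contrary to (R2).

Consider a 2-cut. If some component is not thin, the union of the others is thin by (T), so it is a single link. Otherwise all components are links, and by (T) there are at most three. The products of each link lie in a space of dimension at most 3. This contradicts $\dim\operatorname{Sym}^2K^*=10$.

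The underlying graph is not a cycle. If it were, all vertices would be essential. A vertex with a single edge would then have a zero neighbour or two parallel neighbours, which is impossible. So $A=0$, but a 4-cycle has only eight positions.

The description of the 2-cuts now shows that suppressing the vertices with two neighbours gives a simple 3-connected graph. ∎

## 7. Sweeping through the graph

Let $C$ be the 3-connected graph of Lemma 10. By Theorem 2 and Lemma 8, it has a path decomposition with bags $X_1,\dots,X_m$ of size four, in which consecutive bags share three vertices. Put $S_i=X_i\cap X_{i+1}$.

Consecutive triples $S_i$ differ. Otherwise $C-S_i$ would have at least three components, giving a $K_{3,3}$ minor. Choose end triples $S_0\subset X_1$ and $S_m\subset X_m$ so that consecutive triples still differ. Then $S_{i-1}=\{a,b,v\}$ and $S_i=\{a,b,v'\}$, and $vv'$ is an edge because $\{a,b\}$ is not a cut.

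This gives a *sweep* of $H$: a sequence of partitions $(W,S,W')$ of $V(H)$, with $|S|=3$ and no edge between $W$ and $W'$. It starts with $W=\emptyset$ and ends with $W'=\emptyset$. Each step has one of two forms.

1. Move a link with both ends in $S$ from $W'$ to $W$.
2. Take $v\in S$ with exactly one neighbour $c$ in $W'$. Move $v$ to $W$ and $c$ to $S$.

Explicitly, at each triple $S_i$ we move all available links, and then advance along the next subdivided edge. The reversed sequence, with $W$ and $W'$ exchanged, has steps of the same two forms.

Suppose $v$ is high in a step of form 2, in either direction. Then $S$ is one of the $S_i$, and $W'$ contains a vertex of $C$. So some component of $H[W']$ is adjacent to all three vertices of $S$.

**Lemma 11.** *In a step of form 2, if $W$ is thin and $A[W]=0$, then $A[W\cup\{v\}]=0$.*

*Proof.* Write $S=\{a,b,v\}$ and $Y=\langle u_S\rangle$. The vertices of $W$ are essential. Their rows are independent relations among the vectors of $S$, so
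$$|W|+\dim Y\le3.$$
If equality holds, every relation on $S$ is $Ay$ for some $y$ supported in $W$. Suppose $A[W\cup\{v\}]\ne0$.

**Case A: $v$ is parallel to $a$ or $b$, say to $a$.** Then $v$ is not essential, so it is high. It is not adjacent to $a$. Hence $|W|=2$, $Y=\langle u_v\rangle$, and $v$ is adjacent to $b$ and to all of $W$. By Lemma 5(b), $b$ is zero. This contradicts (R3) with $z=b$ and $t=v$.

**Case B: $v$ is nonzero, is parallel to neither $a$ nor $b$, and has a single edge to some $w\in W$.** The equation at $w$ shows that $w$ is adjacent to all of $S$, and that the vectors of $S$ are pairwise independent. So $W=\{w\}$, and their squares span $\operatorname{Sym}^2Y$. The equation at $v$ gives $A_{vc}u_c\in-A_{vw}u_w+Y$. Squaring shows that $w$ is not essential, a contradiction.

**Case C: $v$ is nonzero and has no single edge to $W$.** Then $A_{vv}\ne0$, so $v$ is high. By Lemma 5(b) and the equation at $v$, at least two of its single edges go to nonzero vertices. Thus $\dim Y\ge2$, so $W=\{w\}$ and $N(v)=\{a,b,c,w\}$. The ends of a link are not adjacent, so $N(w)=S$.

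If $wa$ and $wb$ are both single, then $a$ and $b$ are parallel. Now (R4) and the equation at $v$ make $v$ parallel to $c$, contrary to Lemma 5(b). If just one is single, say $wa$, then (R3) with $z=a$ and $t=v$ gives a contradiction.

**Case D: $v$ is zero.** Then $v$ is high, so $1\le|W|\le3$.

*Suppose $W=\{w\}$.* Then $N(v)=\{a,b,c,w\}$, and again $N(w)=S$. As $a$ and $b$ are nonzero, the edges $wa,wb$ are both single or both double. This contradicts (R4) or (R5), respectively.

*Suppose $W=\{w,w'\}$.* We may assume $v$ is adjacent to $a$, so $Y=\langle u_a\rangle\ne0$. By (R3) with $z=v$ and $t=a$, some vertex of $W$, say $w$, has no nonzero neighbour in $S$. It is free, and by (R2) it has a zero neighbour that is not adjacent to $w'$.

If $b$ is nonzero, that neighbour is $v$. Then $v$ is adjacent to $a$ and $b$, and the single edges of $w'$ go exactly to $a$ and $b$. This contradicts (R4).

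If $b$ is zero, then $N(v)=\{a,c,w,w'\}$, so that neighbour is $b$. Now $w'$ is free, and $v$ is its only zero neighbour. Applying (R2) with $t=w$ and with $t=a$ shows that $w'$ has double edges to both $a$ and $w$. This contradicts (R5).

*Suppose $|W|=3$.* Then all of $S$ is zero, all of $W$ is free, and $N(v)=W\cup\{c\}$. By (R5), $W$ contains at most one double edge. Write $W=\{w,w_1,w_2\}$, where $w$ has no double edge.

By (R2), $w_1$ and $w_2$ have incomparable neighbourhoods in $S$, which must be $\{v,a\}$ and $\{v,b\}$. By (R2) again, $w$ is adjacent to all of $S$, and then $w_1w_2$ is a double edge. Now $\{w\}$, $\{w_1,w_2\}$ and a component of $H[W']$ are each adjacent to all of $S$. This is a $K_{3,3}$ minor, a contradiction. ∎

**Lemma 12.** *There is a set $X$ with $|X|\le3$, $\dim\langle u_X\rangle\le1$ and $A[V(H)\setminus X]=0$.*

*Proof.* The final $W$ of the sweep is not thin, since $\dim K>3$. Consider the first step after which $W$ is not thin. Links have zero principal submatrices, so by Lemma 11 and induction, $A[W]=0$ after this step.

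By (T), $W'$ is thin after this step and at all later times. The same induction in reverse shows that $A[W']=0$ before this step.

If the step has form 1, take $X=S=\{a,b,c\}$, where $a,b$ are the ends of the link. Then $A[V(H)\setminus X]=0$, and the link gives a relation between $u_a$ and $u_b$. If $\dim\langle u_X\rangle=2$, this is the only relation on $X$, up to scale. Then $c$ has no single edge leaving $X$, and its equation gives $A_{cc}=0$. In that case $\{a,b\}$ has the required properties.

If the step has form 2, some kernel vector is supported in the new $W$ and is nonzero at $v$. The equation at $c$ gives $A_{vc}=0$. So $A$ vanishes on the complement of $X=\{a,b\}$. If $u_a,u_b$ are independent, the equations force $A=0$, and we take $X=\emptyset$ instead. ∎

## 8. End of the proof of Theorem 4

Take $X$ as in Lemma 12, put $W=V(H)\setminus X$, and let $\rho$ be the rank of $B=A[W,X]$. All vertices of $W$ are essential, and all edges within $W$ are double.

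The nonzero vertices of $X$ are pairwise parallel. If there is exactly one, it has no single edge to $W$ and has zero diagonal entry, so we move it to $W$. We show that $H$ is $J$ or $K_4^2$.

### 8.1. At least two vertices of $X$ are nonzero

These vertices are high and pairwise nonadjacent. If a vertex of $W$ is adjacent to two of them, both edges are single, since their products are proportional.

The kernel vectors that vanish on $X$ form a space of dimension 3. Hence $|W|=3+\rho\le|X|+2$.

**Suppose $X=\{a,b\}$.** Then $|W|=4$, and the single edges form $K_{2,4}$. The products at $a$ and $b$ span $u_aK^*$. Modulo $u_a$, and after scaling, the four vectors of $W$ satisfy only the relation $u_1+u_2+u_3+u_4=0$. So there are exactly two double edges. They are not disjoint, because $(u_1+u_2)^2=(u_3+u_4)^2$ modulo $u_a$. Thus $H=J$.

**Suppose $X=\{a,b,c\}$, all nonzero.** Each has at least four neighbours in $W$, and there is no $K_{3,3}$. So $W$ consists of two vertices adjacent to all of $X$, and of one further common neighbour for each pair in $X$.

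The space $u_aK^*$ and the five squares span nine dimensions, so there is exactly one double edge. By planarity it joins a vertex $p$ of the first kind to a vertex $w$ of the second kind, say the one for the pair $a,b$. Then (R4) and the equation at $p$ give $u_c=0$, a contradiction.

**Suppose $X=\{a,b,z\}$, with $z$ zero.** The vertices $a,b$ have a common neighbour $w\in W$. By (R4), we may assume that $z$ is not adjacent to $b$. So $b$ has at least four neighbours in $W$.

Let $L$ be spanned by their vectors and $u_b$. Their squares are independent modulo $u_bL$, which forces $L=K^*$.

If $\rho=1$, the rows of $B$ at the neighbours of $z$ in $W$ are nonzero multiples of the row at $w$. There are at least three such neighbours, which gives a $K_{3,3}$. So $\rho=2$, and (R3) shows that $z$ is not adjacent to $a$ either.

Now the products at $a$ alone span $u_aK^*$, and so do those at $b$. Hence neither vertex has a double edge, and the equations in $W$ show that they have the same neighbours. At least three of these are adjacent to $z$. This is again a $K_{3,3}$, a contradiction.

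### 8.2. All vertices of $X$ are zero

All vertices of $W$ are free, hence low, and $R\subseteq W$ by (R1).

The columns of $B$ are independent. Otherwise, keep only vertices of $X$ that index a basis of the columns, and set their diagonal entries to zero. This preserves the kernel and contradicts Lemma 7. So $|W|=4+|X|$.

The nonzero products are all essential, so they form a basis. Thus there are exactly $6-|X|$ double edges.

**Suppose $|X|=0$.** Then $H=K_4^2$.

**Suppose $X=\{z\}$.** If $z$ is adjacent to all five vertices of $W$, the five double edges form a 5-cycle, since these vertices are low. Then $R=\{r\}$, and a star–mesh move at $z$ gives $K_5$, a contradiction.

Otherwise $z$ has four neighbours, and the fifth vertex meets at most three double edges. So at least two double edges lie within $N(z)$. By (R5) they are disjoint. The identity $(u_1+u_2)^2=(u_3+u_4)^2$, after scaling, shows that they are not essential, a contradiction.

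**Suppose $X=\{a,b\}$.** There are four double edges on six vertices. By Lemma 10 they form two trees, one of which is a link. The vertices $a,b$ have at least two common neighbours, so (R2) excludes a series link. Thus the link is $a-w_5=w_6-b$.

The other tree has four low vertices, so it sends at most six edges to $X$. Each of $a,b$ needs three of them, so equality holds. A star would give a $K_{3,3}$. So the tree is a path $w_1w_2w_3w_4$, and we may assume
$$N(a)=\{w_1,w_2,w_4,w_5\},\qquad N(b)=\{w_1,w_3,w_4,w_6\}.$$

Delete $aw_1$ and $bw_4$. Put 1 on the remaining single edges and 0 elsewhere. Then $u_1,\dots,u_4$ form a basis, $u_5=-u_2-u_4$ and $u_6=-u_1-u_3$. The six squares, together with $u_1u_2$, $u_2u_3$, $u_3u_4$ and $u_5u_6$, span $\operatorname{Sym}^2K^*$. Since $W$ contains no triangle, $R=\{r\}$, and we have a witness for a proper reduction, a contradiction.

**Suppose $X=\{a,b,c\}$.** There are three double edges on seven vertices, so $H-X$ has at least four components. By planarity, at most two are adjacent to all of $X$. By Lemma 10, the others are links with distinct pairs of ends. At least twelve edges meet $X$.

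Suppose there is no series link. A vertex of $W$ with no double edge is then adjacent to all of $X$, and by (R2) there is only one such vertex. So the double edges form a matching, and at least two of them are links. At most $3+2+2+4=11$ edges meet $X$, a contradiction.

So there is a series link, say with ends $a,b$. By (R2), no other vertex is adjacent to both. As $a$ and $b$ are high, each of the other six vertices of $W$ is adjacent to exactly one of them, three to each.

A second link, say with ends $a,c$, must therefore also be a series link, and the same argument applies to it. Of the five remaining vertices, two are adjacent in $X$ only to $a$, and three are adjacent exactly to $b$ and $c$.

By (R1) and (R2), each of these three has exactly one double edge, and it does not go to another of the three. So it goes to a neighbour of $a$. Contracting the edges from $a$ to the two vertices gives a $K_{3,3}$ minor, a contradiction.

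### 8.3. Returning to $G$

We have shown that $H$ is $K_4^2$ or $J$. Since $G\notin\mathcal F$, the root is exceptional.

If $H=K_4^2$, then $G=F_5$ in case (I) and $G=F_6$ in case (II), a contradiction.

If $H=J$, then by symmetry $R=\{p,w_1,w_2\}$, with $p$ in the smaller class of $K_{2,4}$. In case (I), $w_1$ is low in $G$. Its diagonal entry there is nonzero, since it becomes zero when $r$ is eliminated. This contradicts Lemma 5(c). In case (II), $d=p$ has only three neighbours in $G$, although $d$ is high.

So there is no counterexample. This proves Theorem 4, and with it Theorem 1. ∎

## 9. The root matters in 2-connected graphs

Take the wheel with five spokes and hub $h$. For each rim edge, add a vertex adjacent to both of its ends. The resulting graph $G$ is 2-connected.

Contractions double the rim, and a star–mesh move at $h$ then gives $K_5$. So every root other than $h$ allows (4,3) with the SNIP.

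The root $h$ does not allow (4,3), even without the SNIP. If it did, $\ker A(h)$ would have dimension 3, and its vectors would extend by zero to $\ker A$. Eliminate each added vertex that has a nonzero diagonal entry. For each other added vertex, use a shift to cancel the entry of its rim edge.

The graph of $A(h)$ is now a cycle or a union of paths. A cycle has nullity at most 2, and a path has nullity at most 1. An isolated rim vertex carries no kernel vector, because it is joined to $h$. At most two of the paths contain more than one rim vertex. Hence $\operatorname{null}A(h)\le2$, a contradiction.
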